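\documentclass{amsart}
\usepackage{amssymb}

\title[Automorphisms of free quasigroups and loops]{Automorphism groups of free quasigroups and loops: homology and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\Cc{\mathcal{C}}
\def\Dd{\mathcal{D}}
\def\Jj{\mathcal{J}}
\def\Pp{\mathcal{P}}
\def\Xx{\mathcal{X}}
\def\Aut{\mathrm{Aut}}
\def\Rem{\mathrm{Rem}}
\def\gr{\mathrm{gr}}
\def\colim{\mathrm{colim}}
\def\one{\mathbf{1}}
\def\sg{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{examples}[subsection]{Examples}

\begin{document}
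\setcounter{tocdepth}{1}

\begin{abstract}
We determine the integral homology of the automorphism group of every finitely presented quasigroup or loop, as well as the algebraic $K$-theory spectra of these two theories. Both split into pieces built from finite groups and indexed by certain partial Latin squares, which we call critical. In contrast with free groups, homological stability fails in every positive degree, and the stable homology has infinite rank in every positive degree.

The $K$-theory computation covers a large class of algebraic theories, which also contains $n$-ary quasigroups, orthogonal Latin squares and Cantor algebras of any type $(m,n)$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

The free algebras $A_n$ of an algebraic theory $T$ give a sequence of groups
$$\Aut(A_1)\to\Aut(A_2)\to\Aut(A_3)\to\cdots$$
about which there are two basic questions. Does the homology stabilise, and what is its colimit? For the theory of groups, stability is due to Hatcher \cite{Hatcher}, and Galatius \cite{Galatius} showed that the stable homology is that of the symmetric groups. Bohmann and Szymik \cite{BS} formulate the second question for an arbitrary theory. The colimit is the homology of $\Omega^\infty_0K(T)$, where the \emph{algebraic $K$-theory} $K(T)$ is the spectrum associated with the groupoid of finitely generated free algebras under coproduct. They also suggest that algebraic theories are a favourable setting for the first question.

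Outside the theories of modules, the examples collected in \cite{BS} for which $K(T)$ is known are few. For sets, monoids and magmas, bases are unique and $K(T)$ is the sphere spectrum $\Sph$. For $G$-sets it is $\Sigma^\infty_+BG$. Galatius's theorem says that it is $\Sph$ for groups. Szymik and Wahl \cite{SW} obtain a Moore spectrum for Cantor algebras, whose automorphism groups are the Higman--Thompson groups; see \cite{Li,Delarue} for later approaches. Boolean and Post algebras are treated in \cite{BS}.

In this article we answer both questions for the non-associative counterparts of groups. A \emph{quasigroup} is a set with a multiplication whose left and right translations are bijective, and a \emph{loop} is a quasigroup with an identity element $e$. Free loops go back to Bates \cite{Bates} and Evans \cite{Evans1}, and Evans \cite{Evans2} proved that the free loop of rank one has infinite cyclic automorphism group. In the related variety of Steiner loops, Grishkov, Rasskazova, Rasskazova and Stuhl \cite{GRRS} showed that the automorphism groups are not finitely generated from rank four on. We know of no earlier computation of the homology, stable or unstable, for free loops or quasigroups of rank at least two.

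The answer is expressed in terms of partial multiplication tables. A \emph{frame} of a quasigroup $A$ is a finite subset $C$ such that $A$ is presented by the generators $C$ and the relations $ab=c$ which hold among them. These triples $(a,b,c)$ are the \emph{blocks} of $C$. For loops we discard the triples with $a=e$ or $b=e$, and we allow $c=e$ without counting $e$ as an element of $C$. An entry of a block is \emph{private} if it is an element of $C$ which occurs nowhere else in the table. A block with a private entry is a \emph{leaf}, and $\Lambda(C)$ is the set of leaves. The frame is \emph{critical} if no block has exactly one private entry.

To a leaf with $\rho$ private entries we attach a wedge of $\rho-1$ circles. Let $Z(C)$ be the smash product of these spaces over all leaves. The finite group $\Aut(C)$ permutes the factors, and we put $E(C)=(\Sigma^\infty Z(C))_{h\Aut(C)}$.

\begin{theorem}\label{main}
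Let $T$ be the theory of quasigroups or the theory of loops.
\begin{itemize}
\item[(a)] For every finitely presented algebra $A$ there is an equivalence
$$\Sigma^\infty_+B\Aut(A)\simeq\bigvee_C E(C),$$
where $C$ runs through the isomorphism classes of critical frames of $A$.
\item[(b)] Let $r=2$ for quasigroups and $r=3$ for loops. Then
$$K(T)\simeq\Sph\vee\bigvee_r\Sigma\Sph\vee\bigvee_C B\Aut(C)^{\RR^{\Lambda(C)}}.$$
Here $C$ runs through the isomorphism classes of connected critical frames of free algebras having at least two blocks, and its summand is the Thom spectrum of the permutation representation on the leaves.
\item[(c)] For $n\geq2$, the group $H_i(\Aut(A_n);\QQ)$ is infinite-dimensional if $1\leq i<n$, and zero if $i\geq n$. The stabilisation map
$$H_i(\Aut(A_n);\ZZ)\to H_i(\Aut(A_{n+1});\ZZ)$$
is always split injective. Its cokernel has infinite rank if $1\leq i\leq n$.
\end{itemize}
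\end{theorem}

The proof starts from a method of Higman \cite{Higman} and Brown \cite{Brown} for Thompson's groups, which also underlies \cite{SW}: one acts on a directed poset of expansions and studies its descending links. We apply it to frames rather than bases. The descending links are then joins of finite sets, and only the critical frames contribute. The additional point is that the different ways of deleting a leaf give canonically isomorphic frames. The contribution of a critical frame is therefore the top part of a \emph{product of graphs} mapping to the classifying space, and this top part splits off stably.\vspace{1ex}

The article has three parts.\vspace{1ex}

Part 1 is combinatorial. It introduces a class of theories defined by one relation with prescribed sets of free coordinates, and it analyses the poset of frames of an algebra over such a theory.

Part 2 contains the two splitting theorems. Theorem \ref{unstable} concerns a single automorphism group and requires all sets of free coordinates to have the same size. Theorem \ref{stable} computes $K(T)$ without this restriction. Its proof uses the indecomposables of Basterra and Mandell \cite{BM}, applied to a filtered algebra in the manner of Galatius, Kupers and Randal-Williams \cite{GKRW}.

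Part 3 treats examples. We find that $K(T)$ is either a finite spectrum or has homotopy groups of infinite rank in all positive degrees, and we deduce Theorem \ref{main}. Theories with further identities, such as commutative, Steiner or Moufang loops, are not covered.

The following table gives, for some theories, the summand $W$ of $K(T)$ which comes from frames with at most one block. The first three lines were known.

\begin{center}
\begin{tabular}{||l||c|c||}
\hline\hline
theory & $W$ & further summands\\
\hline\hline
magmas & $\Sph$ & none\\ \hline
$\ZZ$-sets & $\Sph\vee\Sigma\Sph$ & none\\ \hline
Cantor algebras $X\cong X^n$, $n\geq2$ & $\Sph/(n-1)$ & none\\ \hline
Cantor algebras $X^m\cong X^n$, $m<n$ & $\Sph/(n-m)$ & none\\ \hline
left quasigroups & $\Sph\vee\Sigma\Sph$ & infinitely many\\ \hline
quasigroups & $\Sph\vee\bigvee_2\Sigma\Sph$ & infinitely many\\ \hline
loops & $\Sph\vee\bigvee_3\Sigma\Sph$ & infinitely many\\
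\hline\hline
\end{tabular}
\end{center}

\part{Frames and expansions}

\section{Key systems and free completions}

The multiplication table of a quasigroup is a ternary relation in which any two coordinates can be chosen freely and determine the third. We use only this property, and we formulate it for relations of any arity.

\begin{defin}
A \emph{key system} is a finite set $P$ of \emph{positions} together with a non-empty set $\Jj$ of non-empty proper subsets of $P$, called \emph{keys}, none of which contains another. It is \emph{balanced} if all keys have the same cardinality.

A \emph{configuration} is a set $C$ of \emph{points} together with a set of maps $\beta:P\to C$, called \emph{blocks}, such that two blocks which agree on a key are equal. A morphism of configurations is a map which takes blocks to blocks. A configuration is an \emph{algebra} if, for each key $J$, every map $J\to C$ extends to a block.
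\end{defin}

The algebras are the models of an algebraic theory $T$, with one $J$-ary operation for each key $J$ and each position outside $J$. A subset $S$ of an algebra is a subalgebra if and only if $\beta(J)\subset S$ implies $\beta(P)\subset S$ for all blocks $\beta$ and keys $J$. We say that $\beta$ \emph{lies in} $S$ if $\beta(P)\subset S$, and we regard every subset as a configuration with the blocks that lie in it.

Keys are non-empty, so the disjoint union of two configurations is a configuration and is their coproduct. Every configuration is uniquely a disjoint union of \emph{connected} ones. A point which occurs in no block is \emph{isolated}.

\begin{examples}
Take $P=\{1,2,3\}$. The single key $\{1,2\}$ gives magmas, the keys $\{1,2\},\{1,3\}$ give left quasigroups, and all two-element subsets give quasigroups. We allow the empty quasigroup.

All $n$-element subsets of an $(n+1)$-element set give $n$-ary quasigroups. All two-element subsets of an $(s+2)$-element set give systems of $s$ mutually orthogonal Latin squares. Two complementary keys of cardinalities $m$ and $n$ give sets $X$ with a bijection $X^m\cong X^n$, the \emph{Cantor algebras of type $(m,n)$}.
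\end{examples}

\subsection{Conventions for loops}\label{loops}
For loops we use the key system of quasigroups and one additional symbol $e$, which is not a point. A block of a configuration $C$ is now a triple
$$(a,b,c)\in C\times C\times(C\sqcup\{e\})\quad\text{with } c\neq a,\ c\neq b,$$
and again two blocks which agree on a key are equal. A block never agrees on a key with a \emph{unit triple} $(e,a,a)$ or $(a,e,a)$, where $a\in C\sqcup\{e\}$. We adopt the following conventions.
\begin{itemize}
\item A morphism $C\to D$ is a map $C\sqcup\{e\}\to D\sqcup\{e\}$ which fixes $e$ and takes blocks to blocks or unit triples.
\item Maps on a key may take the value $e$. Such a map is said to extend to a block if it extends to a block or a unit triple.
\item In conditions such as $\beta(J)\subset S$, the symbol $e$ counts as a member of $S$.
\end{itemize}
The algebras are then the loops, with the identity element removed. A subset which contains two entries of a unit triple contains the third, so the description of subalgebras remains valid. At most one entry of a block is $e$, so disjoint unions are still coproducts. Blocks are connected through common points only.

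From now on $T$ is either the theory of a key system or the theory of loops, and the latter counts as balanced. With these conventions the arguments of Parts 1 and 2 apply to both cases.

\subsection{Free completion}\label{completion}
The following construction is classical for loops and quasigroups \cite{Bates,Evans1}. Let $C_0=C$ be a configuration. To pass from $C_{h-1}$ to $C_h$, consider each key $J$ and each map $u:J\to C_{h-1}$ which does not extend to a block, and adjoin a block which extends $u$. Its entries outside $J$ are new points, all distinct and not shared with the other adjoined blocks. We call $J$ the \emph{base}, $h$ the \emph{height}, and the new points the \emph{children} of this block.

We check that $C_h$ is a configuration. Suppose that two distinct blocks agree on a key $J'$ and that one of them has height $h$. Then $J'$ contains no position of a child of this block. Since keys are incomparable, $J'$ is its base. The other block therefore cannot belong to $C_{h-1}$, so it too has height $h$ and base $J'$. Both were then adjoined for the same $u$, a contradiction. For loops, an adjoined triple has the form required in \ref{loops} because $u$ extends to no unit triple.

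The union $F(C)$ of the $C_h$ is an algebra generated by $C$. A morphism from $C$ to an algebra extends uniquely to each $C_h$, so $F$ is left adjoint to the inclusion of algebras into configurations. If $C$ has no blocks, $F(C)$ is the free algebra on $C$.

The blocks of $F(C)$ which lie in $C$ are the blocks of $C$. The others are called \emph{$C$-new}. Every point outside $C$ is a child of exactly one block and occurs in it once, and all other blocks containing this point have greater height.

A subset $S$ with $C\subset S\subset F(C)$ is \emph{$C$-closed} if every $C$-new block with a child in $S$ lies in $S$. By induction on the height, each finite subset of $F(C)$ is contained in a finite $C$-closed subset when $C$ is finite.

\begin{lem}\label{base}
Let $S$ be $C$-closed, and let $\beta$ be a block which does not lie in $S$ but satisfies $\beta(J)\subset S$ for some key $J$. Then $\beta$ is $C$-new with base $J$, and $S\cup\beta(P)$ is $C$-closed.
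\end{lem}

\begin{proof}
The block $\beta$ does not lie in $C$, so it is $C$-new. None of its children belongs to $S$. Hence $J$ is contained in its base, and so equals it. The points added to $S$ are the children of $\beta$, which gives the last assertion.
\end{proof}

\section{The poset of frames}

We now replace the groupoid of finitely presented algebras by a category of finite configurations with the same classifying space.

\begin{defin}
A \emph{frame} of an algebra $A$ is a finite subset $C$ such that $F(C)\to A$ is an isomorphism.

A finite configuration $D$ is an \emph{expansion} of $C$ if it is obtained from $C$ by adjoining one block $\beta$, where $\beta(J)\subset C$ for some key $J$ and the entries outside $J$ are distinct new points.
\end{defin}

An algebra has a frame if and only if it is finitely presented. Indeed, given a finite presentation, one names all subterms of the relations and the other entries of the blocks defining them, and then identifies points until the relations hold and the result is a configuration.

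If $D$ is an expansion of $C$, every morphism from $C$ to an algebra extends uniquely to $D$. Hence $F(C)\cong F(D)$.

\begin{lem}\label{frames}
Let $C$ be a frame of $A$. For a finite subset $D\supset C$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is a frame;
\item[(ii)] $D$ is $C$-closed;
\item[(iii)] $D$ is obtained from $C$ by a finite sequence of expansions.
\end{itemize}
\end{lem}

\begin{proof}
(i)$\implies$(ii) Let $C'$ be a maximal $C$-closed subset of $D$. By Lemma \ref{base}, a block $\beta$ which lies in $D$ and has $\beta(J)\subset C'$ for some key $J$ lies in $C'$.

We now use the identification $A=F(D)$. Let $S$ be the smallest set which contains $C'$ and which contains the children of a $D$-new block whenever it contains the entries on its base. Then $S\cap D=C'$, and each point of $S\setminus D$ is a child of a $D$-new block whose base entries belong to $S$.

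We claim that $S$ is a subalgebra. Suppose that $\beta(J)\subset S$. If $\beta$ lies in $D$, then $\beta(J)\subset C'$ and so $\beta$ lies in $C'$. Otherwise $\beta$ is $D$-new. Either $J$ is its base, or $J$ contains the position of a child, which then belongs to $S\setminus D$. In both cases the base entries of $\beta$ belong to $S$, so $\beta$ lies in $S$.

Since $C$ generates $A$, we get $S=A$ and therefore $C'=D$.

(ii)$\implies$(iii) Adjoin the $C$-new blocks which lie in $D$ in order of increasing height.

(iii)$\implies$(i) Expansions induce isomorphisms of free completions.
\end{proof}

Let $\Pp(A)$ be the set of frames of $A$, ordered by inclusion. Let $\Cc$ be the category of finite configurations and those morphisms $f$ for which $F(f)$ is invertible. It is symmetric monoidal under disjoint union. Let $\Cc_A$ be the full subcategory of the $C$ with $F(C)\cong A$.

If a group $G$ acts on a category $\Xx$, we write $\Xx\rtimes G$ for the category with the same objects in which a morphism $x\to y$ is a pair $(g,\,gx\to y)$. Its classifying space is the homotopy orbit space $(B\Xx)_{hG}$, cf. \cite{Thomason}.

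\begin{pro}\label{model}
For a finitely presented algebra $A$, the category $\Cc_A$ is equivalent to $\Pp(A)\rtimes\Aut(A)$, and $F$ induces an equivalence $B\Cc_A\simeq B\Aut(A)$.
\end{pro}

\begin{proof}
Every object of $\Cc_A$ is isomorphic to a frame of $A$. The morphisms between two frames $C,D$ are the restrictions of the automorphisms $g$ of $A$ with $gC\subset D$, and $g$ is determined by its restriction. This proves the first assertion.

Any two frames $C,D$ are contained in a finite $C$-closed subset, which is a frame by Lemma \ref{frames}. Thus $\Pp(A)$ is directed, and its classifying space is contractible.
\end{proof}

\subsection{Leaves}
Let $C$ be a finite configuration and $b(C)$ its number of blocks. A position $p$ of a block $\beta$ is \emph{private} if $\beta(p)$ is a point which occurs in no other block and at no other position of $\beta$. We then also call $\beta(p)$ a private point of $\beta$. Let $N_\beta$ be the set of non-private positions, and put
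$$\Rem(\beta)=\{J\in\Jj\mid N_\beta\subset J\}.$$
The block $\beta$ is a \emph{leaf} if $\Rem(\beta)$ is non-empty. We write $\Lambda(C)$ for the set of leaves and $k(C)$ for their number.

For $J\in\Rem(\beta)$, let $C\setminus(\beta,J)$ be the result of deleting $\beta$ and its entries outside $J$. These are exactly the subconfigurations of which $C$ is an expansion. In particular they are frames of $F(C)$.

\begin{defin}
A finite configuration is \emph{critical} if $|\Rem(\beta)|\geq2$ for each of its leaves $\beta$. It is \emph{collapsible} if it is obtained by a sequence of expansions from a configuration without blocks.
\end{defin}

\begin{lem}\label{collapsible}
A finite configuration $C$ is collapsible if and only if $F(C)$ is a finitely generated free algebra. In this case $C$ has a leaf unless it has no blocks.
\end{lem}

\begin{proof}
Collapsible configurations have free completions which are free of finite rank. Conversely, let $C$ be a frame of the free algebra $F(X)$, and suppose that $C$ has a block. All blocks are $X$-new. Choose a block $\beta$ of $C$ whose height over $X$ is maximal. By \ref{completion} its children are private in $C$, so its base $J$ belongs to $\Rem(\beta)$. Now $C\setminus(\beta,J)$ is a frame with fewer blocks, and we conclude by induction.
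\end{proof}

A leaf is deleted inside one connected component. Hence a configuration is collapsible if and only if all its components are.

\section{The block filtration}

Let $\Cc_{\leq j}$ be the full subcategory of $\Cc$ on the configurations with at most $j$ blocks, so that $\Cc_{\leq-1}$ is empty. In this section we compute the layers
$$\gr_j=\Sigma^\infty_+B\Cc_{\leq j}\,/\,\Sigma^\infty_+B\Cc_{\leq j-1}.$$

\subsection{A product of graphs}\label{theta}
For a leaf $\beta$ of $C$, let $\Theta_\beta$ be the category with two objects $0,1$ whose non-identity arrows all go from $0$ to $1$ and are the elements of $\Rem(\beta)$. Its classifying space is a graph, which we point at $0$. It is equivalent to a wedge of $|\Rem(\beta)|-1$ circles. Put
$$\Theta(C)=\prod_{\beta\in\Lambda(C)}\Theta_\beta,\qquad \one=(1,\dots,1),$$
and let $\partial\Theta(C)$ be the full subcategory on the objects other than $\one$. An automorphism $g$ of $C$ permutes the leaves and satisfies $\Rem(g\beta)=\Rem(\beta)$, so $\Aut(C)$ acts on $\Theta(C)$. We define
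$$Z(C)=B\Theta(C)/B\partial\Theta(C)=\bigwedge_{\beta\in\Lambda(C)}B\Theta_\beta,\qquad E(C)=(\Sigma^\infty Z(C))_{h\Aut(C)}.$$
If $C$ is not critical, $Z(C)$ is contractible. If $C$ is critical, $Z(C)$ is equivalent to a non-empty wedge of spheres of dimension $k(C)$. It is $S^0$ when there are no leaves.

Let $\Xi(C)$ be the slice category $\Theta(C)/\one$. It is a poset. An element $\sg$ is a set of pairs $(\beta,J)$ with $J\in\Rem(\beta)$, in which each leaf occurs at most once, and the order is reverse inclusion. Let $\partial\Xi(C)$ consist of the non-empty $\sg$. The projection $\Xi(C)\to\Theta(C)$ induces a homeomorphism
\begin{equation}\label{homeo}
B\Xi(C)/B\partial\Xi(C)\cong Z(C),
\end{equation}
because on both sides the simplices which are not collapsed correspond to the chains of arrows of $\Theta(C)$ ending in $\one$.

Private points of one leaf occur in no other block, so the deletions prescribed by $\sg$ can be made simultaneously. They give a frame $C\setminus\sg$ of $F(C)$. We obtain a functor
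$$\chi_C:\Xi(C)\rtimes\Aut(C)\to\Cc_{\leq b(C)},\qquad\sg\mapsto C\setminus\sg,$$
which takes $\partial\Xi(C)$ into $\Cc_{\leq b(C)-1}$. By (\ref{homeo}) it induces a map $\bar\chi_C:E(C)\to\gr_{b(C)}$.

\begin{lem}\label{link}
Let $C$ be a frame of $A$. The map $\sg\mapsto C\setminus\sg$ from $\partial\Xi(C)$ to the poset $\Pp(A)_{<C}$ of strictly smaller frames is a homotopy equivalence.
\end{lem}

\begin{proof}
For a frame $D\subsetneq C$, let $\sg(D)$ be the set of all pairs $(\beta,J)$ with $J\in\Rem(\beta)$ and $D\subset C\setminus(\beta,J)$. It is non-empty by Lemma \ref{frames}(iii).

Let $(\beta,J)\in\sg(D)$. The frame $C\setminus(\beta,J)$ is $D$-closed by Lemma \ref{frames}. It contains $\beta(J)$ but not $\beta(P)$. By Lemma \ref{base}, $J$ is the base of $\beta$ in $F(D)$. Thus $\beta$ determines $J$, and $\sg(D)$ belongs to $\partial\Xi(C)$.

Finally, $D\subset C\setminus\sg$ if and only if $\sg\subset\sg(D)$. The two maps of posets are therefore adjoint, hence inverse homotopy equivalences.
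\end{proof}

\begin{pro}\label{layers}
The maps $\bar\chi_C$ form an equivalence $\bigvee_CE(C)\simeq\gr_j$, where $C$ runs through the isomorphism classes of configurations with $j$ blocks. The same holds for each of the subcategories $\Cc_A$.
\end{pro}

\begin{proof}
It suffices to treat $\Cc_A$. By Lemma \ref{frames}, distinct frames with the same number of blocks are incomparable. Hence the $j$-th layer of $B\Pp(A)$ is the wedge of the spaces $B\Pp(A)_{\leq C}/B\Pp(A)_{<C}$ over the frames $C$ with $j$ blocks. Both $\Xi(C)$ and $\Pp(A)_{\leq C}$ have a greatest element, so Lemma \ref{link} gives an $\Aut(C)$-equivariant map from $Z(C)$ to this summand which is a homotopy equivalence.

An isomorphism between frames extends uniquely to an automorphism of $A$. Thus the orbits of $\Aut(A)$ on frames are the isomorphism classes, and the stabiliser of $C$ is $\Aut(C)$. Take homotopy orbits and apply Proposition \ref{model}.
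\end{proof}

\part{Splitting theorems}

We split the block filtration by extending $\chi_C$ from the poset $\Xi(C)$ to the product of graphs $\Theta(C)$. In the balanced case this can be done as it stands. In general it can be done after adding auxiliary components, which is enough for $K$-theory. Throughout this part we fix total orders on $P$ and on $\Jj$.

\section{The homology of automorphism groups}

\begin{lem}\label{section}
The quotient map $\Sigma^\infty_+B(\Theta(C)\rtimes\Aut(C))\to E(C)$ has a canonical section $s_C$.
\end{lem}

\begin{proof}
For a pointed space $X$, the fibre of the collapse map $\Sigma^\infty_+X\to\Sph$ maps by an equivalence to $\Sigma^\infty X$. This gives a section of $\Sigma^\infty_+X\to\Sigma^\infty X$ which is natural in $X$. The smash product of these sections for the spaces $B\Theta_\beta$ is a section of $\Sigma^\infty_+B\Theta(C)\to\Sigma^\infty Z(C)$. It is natural for isomorphisms of finite families of pointed spaces, and so passes to homotopy orbits.
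\end{proof}

\begin{lem}\label{phi}
Suppose that $T$ is balanced. For each finite configuration $C$ there is a functor
$$\Phi_C:\Theta(C)\rtimes\Aut(C)\to\Cc_{F(C)}$$
whose restriction to $\Xi(C)\rtimes\Aut(C)$ is isomorphic to $\chi_C$.
\end{lem}

\begin{proof}
For a leaf $\beta$, the number $\nu_\beta=|J|-|N_\beta|$ does not depend on $J\in\Rem(\beta)$. Let $\epsilon$ be an object of $\Theta(C)$. For each $\beta$ with $\epsilon_\beta=0$, delete from $C$ the block $\beta$ and \emph{all} its private points, and add isolated points $(\beta,1),\dots,(\beta,\nu_\beta)$. This defines $\Phi_C(\epsilon)$.

The arrow $J$ in the coordinate $\beta$ acts by sending $(\beta,i)$ to the entry of $\beta$ at the $i$-th position of $J\setminus N_\beta$, and by fixing all other points. This map identifies its source with the result of deleting $(\beta,J)$ from its target, so it is a morphism of $\Cc$. Arrows in different coordinates affect disjoint sets of points and therefore commute.

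An automorphism $g$ of $C$ satisfies $N_{g\beta}=N_\beta$. We let it act by $(\beta,i)\mapsto(g\beta,i)$ on the added points. This is compatible with the arrows, so $\Phi_C$ is a functor. For $\sg:\epsilon\to\one$, the map $\Phi_C(\sg)$ is an isomorphism of $\Phi_C(\epsilon)$ onto $C\setminus\sg$. These maps form the required natural isomorphism.
\end{proof}

\begin{theorem}\label{unstable}
Let $T$ be balanced and let $A$ be a finitely presented algebra. Then
$$\Sigma^\infty_+B\Aut(A)\simeq\bigvee_CE(C),$$
where $C$ runs through the isomorphism classes of critical frames of $A$. In particular, with $M(C)=\widetilde H_{k(C)}(Z(C);\ZZ)$,
$$H_i(\Aut(A);\ZZ)\cong\bigoplus_CH_{i-k(C)}(\Aut(C);M(C)).$$
\end{theorem}

\begin{proof}
Let $C$ be a frame with $j$ blocks. The functor $\Phi_C$ takes values in $\Cc_{\leq j}$ and sends $\partial\Theta(C)$ into $\Cc_{\leq j-1}$. By Lemma \ref{phi} and (\ref{homeo}), the map $E(C)\to\gr_j$ which it induces is $\bar\chi_C$. Therefore
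$$f_C=(\Sigma^\infty_+B\Phi_C)\circ s_C:E(C)\to\Sigma^\infty_+B(\Cc_A\cap\Cc_{\leq j})$$
is a lift of $\bar\chi_C$.

By Proposition \ref{layers} and induction on $j$, the maps $f_C$ with $b(C)\leq j$ form an equivalence onto $\Sigma^\infty_+B(\Cc_A\cap\Cc_{\leq j})$. Pass to the colimit, apply Proposition \ref{model}, and omit the non-critical frames, for which $E(C)$ is zero. The homology formula follows because the reduced homology of $Z(C)$ is concentrated in degree $k(C)$.
\end{proof}

\begin{corol}\label{stabilisation}
Let $T$ be balanced. The map $H_*(\Aut(A_n);\ZZ)\to H_*(\Aut(A_{n+1});\ZZ)$ is split injective. Its cokernel has as a direct summand the sum of the groups $H_*(E(C))$ over the isomorphism classes of critical frames of $A_{n+1}$ without isolated points.
\end{corol}

\begin{proof}
Under Proposition \ref{model}, stabilisation corresponds to the functor $C\mapsto C\sqcup\{x\}$ which adds an isolated point. This functor leaves $\Theta(C)$ unchanged and commutes with $\Phi_C$ and $s_C$. On the splitting of Theorem \ref{unstable} it therefore acts by the maps $E(C)\to E(C\sqcup\{x\})$ induced by the inclusions of automorphism groups. It is injective on isomorphism classes and misses the frames without isolated points.

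Write $C$ as the disjoint union of $q$ isolated points and a configuration $C'$ without isolated points. The map in question is
$$E(C')\wedge(B\Sigma_q)_+\to E(C')\wedge(B\Sigma_{q+1})_+.$$
By Nakaoka \cite{Nakaoka}, the map $H_*(\Sigma_q;\ZZ)\to H_*(\Sigma_{q+1};\ZZ)$ is split injective. The corresponding map of integral chain complexes thus has a retraction up to homotopy, and this persists after tensoring with the chains of $E(C')$.
\end{proof}

\section{The algebraic $K$-theory spectrum}

Let $\Dd\subset\Cc$ be the full subcategory of collapsible configurations. The functor $F$ takes disjoint unions to coproducts. By Proposition \ref{model} and Lemma \ref{collapsible} it identifies $K(T)$ with the connective spectrum $K(\Dd)$ associated with the $E_\infty$-space $B\Dd$.

Let $\Dd^{(m)}\subset\Dd$ be the full subcategory of the configurations in which \emph{each component} has at most $m$ blocks. It is closed under disjoint unions and under deletion of leaves. Put $K^{(m)}=K(\Dd^{(m)})$, so that $K(T)\simeq\colim_mK^{(m)}$. Since $\Dd^{(0)}$ is the groupoid of finite sets, $K^{(0)}\simeq\Sph$ by the Barratt--Priddy--Quillen theorem.

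\subsection{Indecomposables}
We work in the $\infty$-categories of spectra, of filtered spectra $X_0\to X_1\to\cdots$, and of non-negatively graded spectra, the last two with the Day convolution product. For an augmented commutative algebra $R$, the object $Q(R)$ of derived indecomposables is characterised by the property that maps $Q(R)\to M$ are the same as augmented algebra maps from $R$ to the trivial square-zero extension of the unit by $M$. There is a universal derivation $R\to Q(R)$. We use three standard facts, cf. \cite{BM,GKRW}.
\begin{itemize}
\item[(Q1)] If $R$ is free on $Y$, the composite $Y\to R\to Q(R)$ is an equivalence, for any augmentation. This is immediate from the universal property.
\item[(Q2)] The construction $R\to Q(R)$ commutes with the colimit and with the associated graded of a filtered spectrum, since both functors are symmetric monoidal and preserve colimits.
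\item[(Q3)] For an $E_\infty$-space $X$, the spectrum $Q(\Sigma^\infty_+X)$ is the connective spectrum associated with $X$, and the universal derivation is adjoint to the group completion map.
\end{itemize}
The last fact is due to Basterra and Mandell. It expresses that augmented algebra maps $\Sigma^\infty_+X\to\Sph\oplus M$ are the same as $E_\infty$-maps $X\to\Omega^\infty M$.

\begin{pro}\label{Klayers}
For $m\geq1$ the functors $\chi_C$ induce an equivalence
$$\bigvee_CE(C)\simeq K^{(m)}/K^{(m-1)},$$
where $C$ runs through the isomorphism classes of connected collapsible configurations with $m$ blocks.
\end{pro}

\begin{proof}
The number of blocks is additive under disjoint union. Filtering by it makes $\Sigma^\infty_+B\Dd^{(m)}$ an augmented commutative algebra $R^{(m)}$ in filtered spectra. A frame contained in an object of $\Dd^{(m)}$ is again in $\Dd^{(m)}$. Hence the proof of Proposition \ref{layers} applies, and identifies $\gr R^{(m)}$ with the wedge of the $E(C)$ over all isomorphism classes in $\Dd^{(m)}$, with $E(C)$ in degree $b(C)$. Let $Y^{(m)}$ be the part of this wedge indexed by connected configurations.

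We claim that $\gr R^{(m)}$ is the free commutative algebra on $Y^{(m)}$. This free algebra has one summand for each finite set of pairwise non-isomorphic connected $C_i$ with multiplicities $q_i$, namely the homotopy orbits of $\Sigma^\infty\bigwedge_iZ(C_i)^{\wedge q_i}$ under $\prod_i\Aut(C_i)\wr\Sigma_{q_i}$. Let $C$ be the corresponding disjoint union. The group just written is $\Aut(C)$. Moreover $\Xi(C)=\prod_i\Xi(C_i)^{q_i}$, and $\chi_C$ is the disjoint union of the functors $\chi_{C_i}$, compatibly with this group. So the summand is $E(C)$, and the multiplication of $\gr R^{(m)}$ maps it by $\bar\chi_C$. This proves the claim.

By (Q1)--(Q3), the filtered spectrum $Q(R^{(m)})$ has colimit $K^{(m)}$ and associated graded $Y^{(m)}$. The map $Q(R^{(m-1)})\to Q(R^{(m)})$ induces the inclusion $Y^{(m-1)}\to Y^{(m)}$. Its cofibre $V$ therefore has associated graded concentrated in degree $m$, and both maps
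$$\gr_mV\leftarrow V_m\to\colim V=K^{(m)}/K^{(m-1)}$$
are equivalences. For connected $C$ with $m$ blocks, the functor $\chi_C$ takes $\partial\Xi(C)$ into $\Dd^{(m-1)}$ and thus induces a map $E(C)\to V_m$. By (Q1) these maps form an equivalence onto $\gr_mV$.
\end{proof}

The \emph{generic block} is the configuration with point set $P$ whose only block is the identity of $P$. All its positions are private. Define two integers by
$$d=\gcd\{\,|J|-|J'|\ :\ J,J'\in\Jj\,\},\qquad r=\sum_C\big(|\Rem(\beta)|-1\big),$$
where the finite sum runs over the isomorphism classes of connected collapsible configurations $C$ with a single block $\beta$. The theory is balanced if and only if $d=0$.

\begin{theorem}\label{stable}
Let $T$ be the theory of any key system, or the theory of loops. Then
$$K(T)\simeq W\vee\bigvee_CE(C),$$
where $C$ runs through the isomorphism classes of connected, collapsible, critical configurations with at least two blocks, and
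$$W=\Sph\vee\bigvee_r\Sigma\Sph\ \text{ if }d=0,\qquad W=\Sph/d\vee\bigvee_{r-1}\Sigma\Sph\ \text{ if }d>0.$$
\end{theorem}

\begin{proof}
Let $C$ be connected and collapsible with $m\geq2$ blocks. We lift the map $E(C)\to K^{(m)}/K^{(m-1)}$ of Proposition \ref{Klayers} to $K^{(m)}$, using a variant
$$\Psi_C:\Theta(C)\rtimes\Aut(C)\to\Dd^{(m)}$$
of the functor of Lemma \ref{phi}.

For a leaf $\beta$ with $\Rem(\beta)=\{J_1<\dots<J_\rho\}$, take $\rho-1$ numbered copies of the generic block. Let $G$ be the disjoint union of these copies over all leaves. The group $\Aut(C)$ permutes them as it permutes the leaves. To define $\Psi_C(\epsilon)$, start from $C\sqcup G$. For each $\beta$ with $\epsilon_\beta=0$, delete $\beta$, its private points and its $\rho-1$ copies, and add a numbered list of
$$|J_1|+\dots+|J_\rho|-|N_\beta|$$
isolated points. The arrow $J_i$ in the coordinate $\beta$ sends the first points of this list, in order, to the entries of $\beta$ on $J_i\setminus N_\beta$. It sends the remaining points, in order, to the entries of the successive copies on the successive keys $J_1,\dots,J_{i-1},J_{i+1},\dots,J_\rho$. This map is a composite of $\rho$ expansions, up to isomorphism.

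As in Lemma \ref{phi}, arrows in different coordinates commute and are compatible with $\Aut(C)$. So $\Psi_C$ is a functor. Since $m\geq2$, it takes $\partial\Theta(C)$ into $\Dd^{(m-1)}$.

The restriction of $\Psi_C$ to $\Xi(C)\rtimes\Aut(C)$ is isomorphic to the functor which sends $\sg$ to the image of $\Psi_C(\sg)$ in $C\sqcup G$. This is the disjoint union of $\chi_C$ and a functor with values in $\Dd^{(1)}\subset\Dd^{(m-1)}$. Disjoint union induces addition in $K$-theory, and the second functor induces the zero map to $K^{(m)}/K^{(m-1)}$. Hence $\Psi_C$ and $\chi_C$ induce the same map $E(C)\to K^{(m)}/K^{(m-1)}$. The composite
$$E(C)\xrightarrow{\,s_C\,}\Sigma^\infty_+B(\Theta(C)\rtimes\Aut(C))\xrightarrow{\,\Psi_C\,}\Sigma^\infty_+B\Dd^{(m)}\longrightarrow K^{(m)}$$
is the required lift.

It follows that $K^{(m)}\simeq K^{(m-1)}\vee\bigvee_{b(C)=m}E(C)$ for all $m\geq2$. This gives the stated splitting with $W=K^{(1)}$.

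A connected configuration with one block $\beta$ has no non-trivial automorphism, so its spectrum $E(C)$ is a wedge of $|\Rem(\beta)|-1$ copies of $\Sigma\Sph$. By Proposition \ref{Klayers}, $K^{(1)}$ is the cofibre of a map $\bigvee_r\Sph\to\Sph$. This map is given by a homomorphism $\ZZ^r\to\ZZ$. Its cokernel is $\pi_0K(T)$, since the other summands are connected by Lemma \ref{collapsible}.

The group $\pi_0K(T)$ is generated by the class of a point. The generic block is an expansion of each key, so $d$ annihilates this class. Conversely, for any key $J$ the number
$$|C|-(|P|-|J|)\,b(C)\quad\text{modulo } d$$
is additive, is unchanged by expansions, and equals $1$ on a point. Hence $\pi_0K(T)=\ZZ/d$. In a suitable basis of $\ZZ^r$ the homomorphism is therefore $(d,0,\dots,0)$, which gives the formula for $W$.
\end{proof}

\part{Examples}

\section{Disjoint and overlapping keys}

For the theory of a key system, the size of the wedge in Theorem \ref{stable} depends only on whether two keys meet.

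\begin{theorem}\label{dichotomy}
Let $T$ be the theory of a key system.
\begin{itemize}
\item[(a)] If the keys are pairwise disjoint, then $K(T)\simeq W$ and $r=|\Jj|-1$.
\item[(b)] If two distinct keys meet, then for every $k\geq1$ an infinite wedge of copies of $\Sigma^k\Sph$ is a summand of $K(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $C$ be connected, collapsible and critical, with at least one block. It has a leaf $\beta$ by Lemma \ref{collapsible}. The set $N_\beta$ is contained in two distinct keys, hence is empty. So $C$ is the generic block.

(b) Let $J\neq J'$ be keys with $I=J\cap J'$ non-empty. Then $|J|\geq2$. Choose $p\notin J$ and $\ell\geq k$. Starting from one point $t_0$, perform $\ell$ expansions as follows. The block $\gamma_j$ is constant on $J$ with value $t_{j-1}$, its other entries are new, and $t_j=\gamma_j(p)$.

For each $j$ with $\ell-k<j\leq\ell$, adjoin a further block $\phi_j$ which is constant on $I$ with value $t_j$ and has distinct new entries elsewhere. This amounts to adding isolated points for the non-empty set $J\setminus I$ and then expanding along $J$. The resulting configuration $C$ is connected and collapsible.

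The non-private positions of $\gamma_j$ include $J\cup\{p\}$, which is contained in no key. So the leaves are the $k$ blocks $\phi_j$. Since $\Rem(\phi_j)$ contains $J$ and $J'$, the configuration is critical. An automorphism preserves the directed chain $\gamma_1,\dots,\gamma_\ell$, so it fixes every $\gamma_j$ and every $t_j$. It then fixes every $\phi_j$ and is trivial.

Thus $E(C)$ is a non-empty wedge of copies of $\Sigma^k\Sph$. Different values of $\ell$ give non-isomorphic configurations, and Theorem \ref{stable} applies.
\end{proof}

\begin{corol}
For $1\leq m<n$, the algebraic $K$-theory of Cantor algebras of type $(m,n)$ is the Moore spectrum $\Sph/(n-m)$.
\end{corol}

\begin{proof}
There are two disjoint keys, so $r=1$ and $d=n-m$.
\end{proof}

For $m=1$ this is the $K$-theory computation of Szymik and Wahl \cite{SW}.

\section{Quasigroups and loops}

In this section $T$ is the theory of quasigroups or of loops. The keys are the complements of single positions, so $|\Rem(\beta)|$ is the number of private positions of $\beta$. Leaves, critical frames and the spectra $E(C)$ are therefore as described in the introduction.

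A collapsible configuration $C$ is a frame of the free algebra of \emph{rank} $|C|-b(C)$. The empty configuration has no expansion, so the rank is positive unless $C$ is empty.

\begin{lem}\label{bound}
A critical frame of $A_n$, $n\geq1$, has at most $n-1$ leaves. The only exception occurs for loops and is the disjoint union of $n$ blocks $(a_i,b_i,e)$, which has $n$ leaves.
\end{lem}

\begin{proof}
Suppose that $C$ has $k\geq n$ leaves. Let $C'$ be the result of deleting all leaves and all their private points. Deleting each leaf together with just one private point gives a frame. This frame is the disjoint union of $C'$ and at least $k$ isolated points, and there are more than $k$ of these if some leaf has three private entries.

Comparing ranks, we find that $k=n$, that $C'$ is empty, and that every leaf has exactly one non-private entry. This entry cannot be a point, since it would belong to $C'$. So it is $e$.
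\end{proof}

\begin{lem}\label{rigid}
For $1\leq k<n$, the algebra $A_n$ has infinitely many pairwise non-isomorphic connected critical frames $C$ with $E(C)\simeq\Sigma^k\Sph$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_\ell$, with $\ell\geq k$, be a word in letters $x_1,\dots,x_{n-k}$ which uses each letter at least twice. Put $t_0=x_1$, take new points $t_j,p_j,q_j$, and form the configuration with the blocks
$$(t_{j-1},w_j,t_j)\quad(1\leq j\leq\ell),\qquad(t_j,p_j,q_j)\quad(\ell-k<j\leq\ell).$$
It is connected, and it arises from the $n$ points $x_i,p_j$ by expansions along $\{1,2\}$. The blocks of the first kind have no private entry. Each of the $k$ blocks of the second kind has exactly two. As in the proof of Theorem \ref{dichotomy}, an automorphism fixes the directed chain formed by the blocks of the first kind, and is therefore trivial. It remains to let $\ell$ vary.
\end{proof}

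\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Theorem \ref{unstable}.

For (b) we apply Theorem \ref{stable} with $d=0$. The connected critical collapsible configurations with one block are the generic block, which contributes $2$ to $r$, and in the case of loops the block $(a,b,e)$, which contributes $1$. In a connected configuration with at least two blocks, no block has three private entries. If it is critical, each $B\Theta_\beta$ is therefore a circle, oriented by the order on $\Jj$. Automorphisms permute these circles and preserve the labels of their edges. Thus $Z(C)$ is the one-point compactification of the permutation representation $\RR^{\Lambda(C)}$, and $E(C)$ is its Thom spectrum.

For (c), since the groups $\Aut(C)$ are finite, Theorem \ref{unstable} gives
$$H_i(\Aut(A_n);\QQ)\cong\bigoplus_{k(C)=i}(M(C)\otimes\QQ)_{\Aut(C)}.$$
For $1\leq i<n$ this is infinite-dimensional by Lemma \ref{rigid}. For $i\geq n$ only the exceptional frame of Lemma \ref{bound} can occur. Its automorphism group $\Sigma_n$ acts on $M(C)=\ZZ$ by the sign, so it contributes nothing when $n\geq2$. The assertions about stabilisation follow from Corollary \ref{stabilisation} and from Lemma \ref{rigid} applied to $A_{n+1}$.
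\end{proof}

\begin{corol}
For $n\geq2$, the abelianisation of $\Aut(A_n)$ is the direct sum of $\ZZ/2$ and a free abelian group of countably infinite rank.
\end{corol}

\begin{proof}
Take $i=1$ in Theorem \ref{unstable}. By Lemma \ref{collapsible}, a frame without leaves is a basis. It contributes $H_1(\Sigma_n;\ZZ)=\ZZ/2$. If $C$ has one leaf, then $\Aut(C)$ acts trivially on the free abelian group $M(C)$, and the contribution is $M(C)$. There are countably many such critical frames, and infinitely many by Lemma \ref{rigid}.
\end{proof}

For the free loop of rank one, Lemma \ref{bound} leaves two critical frames, the point and the block $(a,b,e)$. We obtain the homology of a circle, in agreement with Evans \cite{Evans2}. In higher ranks every finite group takes part in the splitting.

\begin{pro}
For every finite group $G$, the Thom spectrum of the real regular representation over $BG$ is a summand of $K(T)$.
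\end{pro}

\begin{proof}
List the elements of $G$ as $g_1=1,g_2,\dots,g_N$, and take points $x_g$ for $g\in G$. For each $h\in G$ put $t^h_0=x_h$, and adjoin with new points the chain of blocks
$$(t^h_{j-1},\,x_{hg_j},\,t^h_j)\quad(1\leq j\leq N),$$
followed by a block $(t^h_N,p_h,q_h)$. The resulting configuration $C$ is connected, collapsible and critical. Its leaves are the last blocks, one for each $h$.

The group $G$ acts on $C$ by left translation of the indices, and it permutes the leaves simply transitively. Each point $t^h_j$ with $j\geq1$ is the third entry of exactly one block. Hence an automorphism which fixes the leaf with index $1$ fixes the whole chain leading to it, and so fixes every $x_g$. A block is determined by its first two entries, so this automorphism fixes all the chains, and then all the leaves. Therefore $\Aut(C)=G$, and Theorem \ref{main}(b) applies.
\end{proof}

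\begin{remark}
Galatius's theorem implies that $K(\mathrm{Monoids})\to K(\mathrm{Groups})$ is an equivalence, and Bohmann and Szymik \cite[Example 3.6]{BS} ask for a proof which does not depend on it. We do not give one. Theorem \ref{main} shows that the non-associative analogue is false: the map $K(\mathrm{Magmas})\to K(\mathrm{Quasigroups})$ has a cokernel of infinite rank on every positive homotopy group. Such a proof therefore cannot rest on a general principle that inverting translations preserves $K$-theory.
\end{remark}

\end{document}
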